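# Touchdown sets for the parabolic MEMS equation: a complete characterization, and generic single-point touchdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t-\Delta u=f(x)(1-u)^{-p}$ with zero initial and boundary data, for any $p>0$ and any bounded smooth domain $\Omega\subset\mathbb R^n$. We prove that the possible touchdown sets are exactly the nonempty compact subsets of $\Omega$. Thus touchdown never occurs on the boundary, which answers a question of Guo–Souplet and Esteve–Souplet. Conversely, at large voltage every nonempty compact subset of $\Omega$ is the exact touchdown set of a smooth, almost constant permittivity profile. We also prove that a generic positive profile that causes touchdown does so at exactly one point.

## 1. Introduction

Let $p>0$, and let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain of class $C^{2+\nu}$. A *profile* is a Hölder continuous function $f\ge0$ on $\overline\Omega$. We study

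$$
u_t-\Delta u=f(x)(1-u)^{-p}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=0. \tag{1.1}
$$

For $p=2$, this models a membrane in an electrostatic micro-electromechanical system (MEMS) with permittivity profile $f$; see [EGG].

Let $T=T(f)$ be the maximal existence time. If $T<\infty$, the *touchdown set* $Q(f)\subset\overline\Omega$ consists of all limits of points $x_j$ for which $u(x_j,t_j)\to1$ for some $t_j\uparrow T$. It is nonempty and closed. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

### Previous results

Guo and Souplet [GS] proved that $1-u\ge\gamma\,\delta(x)(T-t)^{1/(p+1)}$, and deduced that interior zeros of $f$ are not touchdown points. They left two problems open.

**Can touchdown occur on the boundary?** It has been excluded in the following cases:

- $\Omega$ is convex and $f$ is nonincreasing towards the boundary (Y. Guo [G2]).
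- $p<1$, or $f=o(\delta^{p+1})$ ([GS]).
- $f$ is small enough near the boundary (Esteve and Souplet [ES1]).
- $f$ is constant and $p>1$ (Wang and Yi [WY], who allow general data and obtain the optimal Hölder exponent).

The general case is stated as open in [GS] and [ES1].

**What is the structure of $Q(f)$, and can it be designed by choosing $f$?** For radial nonincreasing profiles in a ball, $Q(f)$ is the centre (see [G1, G2, EGG]). Esteve and Souplet [ES1] constructed touchdown sets concentrated *near* two given points or spheres, and gave quantitative localization results in [ES2]. They left open whether a finite set can be prescribed exactly. They also noted that touchdown on a whole interval had been observed numerically but not confirmed.

For the related blow-up problem with constant coefficients, singular sets are small. Under standard hypotheses they are finite in dimension one [CM] and have dimension at most $n-1$ in general [V]. By varying the initial data one can prescribe finite sets [Me], and single-point blow-up is generic in dimension one [HV].

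### New results

**Theorem 1 (no boundary touchdown).** *Let $f$ be any profile with $T<\infty$, and let $\theta=1/(4n(p+1))$. Then $u$ extends continuously to $\overline\Omega\times[0,T]$, and on this set*

$$
|u(x,t)-u(y,t)|\le C|x-y|^\theta,\qquad 1-u(x,t)\ge\gamma\,(T-t)^{1/(p+1)} .
$$

*In particular, $Q(f)=\{u(\cdot,T)=1\}$ is a compact subset of $\Omega$. The constants $C,\gamma>0$ depend only on $\Omega$, $p$ and a number $M\ge1$ such that $f\le M$, $T\le M$ and $\int_\Omega f\ge1/M$.*

**Theorem 2 (every compact set occurs).** *Let $K\subset\Omega$ be nonempty and compact, let $k\ge1$ be an integer, and let $\eta_0>0$. For every sufficiently large $\lambda$ there is a positive $q\in C^\infty(\overline\Omega)$ such that*

$$
\|q-1\|_{C^k(\overline\Omega)}<\eta_0,\qquad T(\lambda q)=\frac1{(p+1)\lambda},\qquad Q(\lambda q)=K .
$$

Together, these theorems show that **a set is a touchdown set if and only if it is a nonempty compact subset of $\Omega$.** Finite sets, balls and Cantor sets of positive measure all occur. The next theorem says that every case other than a single point is exceptional.

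**Theorem 3 (generic single-point touchdown).** *Let $k\in\{1,2,\dots,\infty\}$. The set*

$$
\mathcal P_k=\{f\in C^k(\overline\Omega):\ \min f>0,\ T(f)<\infty\}
$$

*is open in $C^k(\overline\Omega)$. The profiles for which $Q(f)$ is a single point form a dense $G_\delta$ subset of $\mathcal P_k$.*

Along the way we obtain the exact touchdown rate at every touchdown point, for all profiles and dimensions (Proposition 4.3). Earlier results of that type are in [G1, G2].

### Methods

Theorem 1 rests on the observation that a small power of $u_t$ is a supersolution that absorbs the singular source.

For Theorem 2 we prescribe the final shape of the membrane near $K$ and solve for $f$. This is a singular version of an inverse source problem with final overdetermination (cf. [I]). Our starting point is an ODE solution built from a function that vanishes to high order on $K$. That idea has been used for wave and Schrödinger equations [KV, CMZ, CHM]; see also [Ts] for mean curvature flow in a perturbed metric. Unlike in those works, the initial and boundary data here are fixed.

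For Theorem 3 we use that $\{\log f:T(f)\ge T_0\}$ is convex, and show that distinct touchdown points give distinct supporting hyperplanes. Deducing generic uniqueness from convexity is in the spirit of Mañé [Ma].

### Notation

We use standard linear parabolic theory freely; see, e.g., [QS]. Put

$$
\beta=\frac p{p+1},\quad v=1-u,\quad z=u_t,\quad F=fv^{-p},\quad V=pfv^{-p-1},\quad L=\partial_t-\Delta-V .
$$

Except in Section 3, $e^{t\Delta}$ is the Dirichlet heat semigroup of $\Omega$. As in [GS, Lemma 2.3],

$$
Lz=0,\qquad z|_{\partial\Omega}=0,\qquad z(t)\ge e^{t\Delta}f\ge0. \tag{1.2}
$$

Hence $u$ and $F$ are nondecreasing in time. A direct computation gives

$$
L(v^{-p})=-p(p+1)v^{-p-2}|\nabla v|^2. \tag{1.3}
$$

## 2. No boundary touchdown

Suppose that $M\ge1$, $f\le M$ and $\int f\ge1/M$. Put $t_0=1/(2(p+1)M)$. Comparison with the ODE gives $v^{p+1}\ge1-(p+1)Mt$. Hence $T\ge2t_0$, and $v\ge1/2$ for $t\le t_0$.

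**Proposition 2.1.** *Let $2t_0\le S\le\min(T,M)$. There are constants $C,c,d>0$, depending only on $\Omega,p,M$, such that for $0\le s<t<S$,*

$$
0\le u(t)-e^{(t-s)\Delta}u(s)\le C(t-s)^\theta, \tag{2.1}
$$

$$
|u(x,t)-u(y,t)|\le C|x-y|^\theta,\qquad v(x,t)\ge c(S-t)^{1-\beta}. \tag{2.2}
$$

*Moreover, $u\le1/2$ where $\delta\le d$, and*

$$
z\ge cv^{-p}\quad\text{in }\{\delta>d\}\times[t_0,S). \tag{2.3}
$$

*Proof.* **Step 1: absorbing the source.** At least half of the mass of $f$ lies in a compact subset of $\Omega$ that depends only on $\Omega$ and $M$. So (1.2) and the Hopf lemma give $z\ge c\delta$ for $t_0\le t<S$. Since $0<\theta<1$,

$$
(\partial_t-\Delta)z^\theta=\theta Vz^\theta+\theta(1-\theta)z^{\theta-2}|\nabla z|^2\ge\theta Vz^\theta. \tag{2.4}
$$

For every $A>0$ we have $v^{-p}\le Av^{-p-1}+A^{-p}$, as one sees by distinguishing $v\le A$ from $v>A$. Take $A=\eta\theta pz^\theta$, where $\eta>0$ is arbitrary. This gives

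$$
F\le\eta\,\theta Vz^\theta+C\eta^{-p}\delta^{-\theta p}\qquad(t_0\le t<S). \tag{2.5}
$$

**Step 2: proof of (2.1).** Let $s\ge t_0$, $\ell>0$ and $s+2\ell\le S$. For $0<\sigma<2\ell$ set

$$
D(\sigma)=u(s+\sigma)-e^{\sigma\Delta}u(s)=\int_0^\sigma e^{r\Delta}F(s+\sigma-r)\,dr .
$$

Since $F$ is nonnegative and nondecreasing in time, so is $D$.

As $\theta pn<1$, we have $\delta^{-\theta p}\in L^n(\Omega)$, and therefore $\|e^{r\Delta}\delta^{-\theta p}\|_\infty\le Cr^{-1/2}$. Insert (2.5) into the integral, and bound the first term using (2.4) and the maximum principle. We obtain

$$
D(x,\sigma)\le\eta\,z(x,s+\sigma)^\theta+C\eta^{-p}\sigma^{1/2}.
$$

For each $x$ we have $\int_{s+\ell}^{s+2\ell}z(x,t)\,dt\le1$. So there is $\sigma\in[\ell,2\ell)$, depending on $x$, with $z(x,s+\sigma)\le1/\ell$. Choose $\eta=\ell^{2\theta}$. Since $1/2-2\theta p\ge\theta$,

$$
D(x,\ell)\le D(x,\sigma)\le\ell^\theta+C\ell^{1/2-2\theta p}\le C\ell^\theta. \tag{2.6}
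$$

Now let $t_0\le s<t<S$. Put $s_j=t-2^{-j}(t-s)$ and $\ell_j=s_{j+1}-s_j$, so that $s_j+2\ell_j=t$. By (2.6),

$$
u(t)-e^{(t-s)\Delta}u(s)=\sum_{j\ge0}e^{(t-s_{j+1})\Delta}\big[u(s_{j+1})-e^{\ell_j\Delta}u(s_j)\big]\le C\sum_{j\ge0}\ell_j^\theta\le C(t-s)^\theta .
$$

Since $F\le2^pM$ on $[0,t_0]$, (2.1) holds for all $0\le s<t<S$.

**Step 3: the Hölder bound.** Apply (2.1) with $t-s=\min(t,|x-y|)$. If $s=0$, then $e^{(t-s)\Delta}u(s)=0$. Otherwise this function has Lipschitz constant at most $C|x-y|^{-1/2}$. In both cases the first bound in (2.2) follows.

In particular $u\le C\delta^\theta$. So $u\le1/2$ on $\{\delta\le d\}$ for a suitable $d>0$.

**Step 4: the rate.** We can now use the Friedman–McLeod argument [FM]. By (1.3), $L(z-cv^{-p})\ge0$. On the parabolic boundary of $\{\delta>d\}\times(t_0,S)$ we have $v\ge1/2$, and $z$ is bounded below by a positive constant. For small $c$, the maximum principle gives (2.3).

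Integrating (2.3) over $(t,S)$ gives $v^{p+1}\ge c(S-t)$ in this cylinder. Outside it, $v\ge1/2$. ∎

**Proof of Theorem 1.** Take $S=T$. The functions $u(\cdot,t)$ are equicontinuous and increase with $t$, so they converge uniformly as $t\uparrow T$. All the assertions follow. ∎

We also obtain a stability result, proved in [ES1] under additional hypotheses.

**Corollary 2.2.** *Let $f_j,f$ be profiles with $f_j\to f$ uniformly. Then $\liminf T(f_j)\ge T(f)$. If $T(f)<\infty$, then $T(f_j)\to T(f)$, and every neighbourhood of $Q(f)$ contains $Q(f_j)$ for large $j$.*

*Proof.* Write $T_j=T(f_j)$. Standard continuous dependence gives the first assertion, and shows that $u_j\to u$ uniformly on $\overline\Omega\times[0,s]$ for each $s<T$.

Suppose $T<\infty$ and $T_j\ge S>T$ along a subsequence. Apply (2.2) to $u_j$, with $M$ large, and let $j\to\infty$. This gives $v\ge c(S-T)^{1-\beta}$ on $[0,T)$, a contradiction. Hence $T_j\to T$.

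By (2.1), $\limsup_j\|u_j(T_j)-u(T)\|_\infty\le C(T-s)^\theta$ for every $s<T$. So $u_j(T_j)\to u(T)$ uniformly, which gives the last assertion. ∎

## 3. Every compact set is a touchdown set

Put $\varepsilon=1/((p+1)\lambda)$ and assume $\varepsilon\le1$. In this section $s=t/\varepsilon$ and $\tau=1-s$. We must find $q$ and a solution of

$$
v_s-\varepsilon\Delta v=-\frac{q(x)}{p+1}\,v^{-p}\quad\text{in }\Omega\times(0,1) \tag{3.1}
$$

that equals $1$ on the parabolic boundary and vanishes exactly on $K\times\{1\}$.

Regard $\overline\Omega$ as a subset of a large flat torus $\mathbb T$. For $r\in\{0,\frac12,1,\frac32,\dots\}$, let $|\cdot|_r$ be the norm of $C^r(\mathbb T)$, normalized to increase with $r$. These spaces are algebras. The heat semigroup of $\mathbb T$ is bounded on each of them, and

$$
|e^{t\Delta}h|_{r+3/2}\le C_r\,t^{-3/4}|h|_r\qquad(0<t\le1). \tag{3.2}
$$

### 3.1. The ansatz

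Choose $\varrho\in C^\infty(\mathbb T;[0,1])$ with zero set exactly $K$. Put $\psi=\eta e^{-1/\varrho}$, extended by zero on $K$. Fix $\eta\in(0,1/4]$ so small that $|\psi|_k<\eta_0/2$. For every multi-index $\alpha$ and every $\omega\in(0,1)$,

$$
|\partial^\alpha\psi|\le C_\alpha\,\psi\,\varrho^{-2|\alpha|}\le C_{\alpha,\omega}\,\psi^{1-\omega}. \tag{3.3}
$$

Set $\rho=\tau+s\psi$, so that $\rho\ge\max(\tau,\psi)$.

Fix $\chi,\zeta\in C^\infty(\overline\Omega;[0,1])$, both vanishing near $K$, with $\chi=1$ near $\partial\Omega$ and $\zeta=1$ on $\operatorname{supp}\chi$.

Our unknown $Y$ will lie in the closed convex set

$$
\mathcal Y=\Big\{Y\in C(\mathbb T\times[0,1]):\ \int_0^1Y\,ds=0,\quad\sup_s|Y(s)|_r\le M_r\ \text{ for }r=1,\tfrac32,2,\dots\Big\}.
$$

Here $M_1=1/4$, and the other $M_r$ will be chosen later. Given $Y\in\mathcal Y$, define

$$
W=\rho+\int_0^sY=\rho-\int_s^1Y,\qquad q=1-\psi-Y(\cdot,0),\qquad\tilde v=W^{1/(p+1)} .
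$$

Then $W(0)=1$, $W(1)=\psi$ and $-5/4\le W_s\le-1/2$. Also

$$
\psi\le W\le1,\qquad\tfrac34\le W/\rho\le\tfrac54\ \ (s<1),\qquad\tfrac12\le q\le\tfrac54 .
$$

To correct the boundary values, let $b\ge0$ solve

$$
b_s-\varepsilon\Delta b=\Phi(x,s,b)\ \text{ in }\Omega\times(0,1],\qquad b(0)=0,\qquad b=1-\tilde v\ \text{ on }\partial\Omega, \tag{3.4}
$$

where

$$
\Phi(x,s,b)=\beta\zeta q\,b\int_0^1(\tilde v+\vartheta\chi b)^{-p-1}\,d\vartheta .
$$

On $\operatorname{supp}\zeta$, the function $\tilde v\ge\psi^{1/(p+1)}$ is bounded away from zero. Hence, for $b\ge0$,

$$
0\le\Phi_b=\beta\zeta q(\tilde v+\chi b)^{-p-1}\le\Lambda,
$$

with $\Lambda$ independent of $Y$ and $\varepsilon$. Since $\Phi(x,s,0)=0$, problem (3.4) has a unique nonnegative solution, continuous on $\overline\Omega\times[0,1]$ and classical inside.

Now put

$$
v=\tilde v+\chi b .
$$

This function equals $1$ on the parabolic boundary and vanishes exactly on $K\times\{1\}$. By construction, $\chi\Phi=\frac q{p+1}(\tilde v^{-p}-v^{-p})$. So $v$ solves (3.1) provided that

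$$
\tilde v_s-\varepsilon\Delta\tilde v+\frac q{p+1}\tilde v^{-p}=\varepsilon(2\nabla\chi\cdot\nabla b+b\Delta\chi).
$$

Multiply by $(p+1)\tilde v^p$ and write $w=W-\rho$. The condition becomes

$$
w_s-\varepsilon\Delta w=\varepsilon G+Y(\cdot,0), \tag{3.5}
$$

where

$$
G=s\Delta\psi-\beta\frac{|\nabla W|^2}{W}+E,\qquad E=(p+1)W^\beta(2\nabla\chi\cdot\nabla b+b\Delta\chi).
$$

The function $E$ is supported in a fixed compact subset of $\Omega\setminus K$, and we extend it by zero to $\mathbb T$. Note that $G(0)=0$.

### 3.2. Two estimates

For $r\ge1$ define

$$
N_r(G)=|G(1)|_{r+1/2}+\sup_{0\le s<1}\tau^{1/8}|G_s(s)|_{r-1},
$$

where $G(1)=\lim_{s\uparrow1}G(s)$.

**Lemma 3.1.** *For $Y\in\mathcal Y$, the quantity $N_r(G)$ is bounded by a constant that depends only on $r$, $M_r$ and the fixed data. In particular, this constant is independent of $\varepsilon\in(0,1]$.*

*Proof.* The term $s\Delta\psi$ is harmless.

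**The singular term.** Call a family $H(s)$, $0\le s<1$, *$r$-tempered* if $|H(s)|_r\le C_\omega\tau^{-\omega}$ for every $\omega>0$. Sums and products of $r$-tempered families are $r$-tempered. So is the reciprocal of an $r$-tempered family that is bounded below by a positive constant.

By (3.3), for $\alpha\ne0$,

$$
|\partial^\alpha\rho|/\rho\le C\psi^{1-\omega}/\rho\le C\tau^{-\omega}.
$$

All spatial derivatives of $\tau/\rho$ and of $\nabla\rho/\rho$ are polynomials in $\tau/\rho\le1$ and the quotients $\partial^\alpha\rho/\rho$. Thus both families are $r$-tempered for every $r$. Consequently

$$
\frac W\rho=1-\frac\tau\rho\cdot\frac1\tau\int_s^1Y
$$

is $r$-tempered, and

$$
B:=\frac{\nabla W}W=\frac{\nabla\rho}\rho+\frac{\nabla(W/\rho)}{W/\rho}
$$

is $(r-1)$-tempered, with constants controlled by $M_r$. Since $W_s=\psi-1+Y$ is bounded in $C^r$, the family

$$
\partial_s\frac{|\nabla W|^2}W=2B\cdot\nabla W_s-|B|^2W_s
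$$

is $(r-1)$-tempered. This is the required bound on the time derivative.

As $s\uparrow1$, the function $|\nabla W|^2/W=W|B|^2$ tends to $0$ on $K$, where $W\le5\tau/4$. Off $K$ it tends to $\psi|\nabla\varrho|^2/\varrho^4$. The limit is therefore a fixed smooth function.

**The term $E$.** Fix $x^0\in\Omega$. The function

$$
e^{(\Lambda+1)s}\ \frac{\sum_{i=1}^n\cosh\big((x_i-x_i^0)/\sqrt\varepsilon\big)}{\cosh\big(\delta(x^0)/\sqrt{n\varepsilon}\big)}
$$

solves $h_s-\varepsilon\Delta h=\Lambda h$ and is at least $1$ on $\partial\Omega$. So it dominates $b$, and

$$
0\le b(x^0,s)\le Ce^{-\delta(x^0)/\sqrt{n\varepsilon}}.
$$

Thus $b=O(\varepsilon^\infty)$ on compact subsets of $\Omega$, meaning $O(\varepsilon^N)$ for every $N$, uniformly in $s$.

We use the following standard interior estimate. If $D'\Subset D$ and $h_s-\varepsilon\Delta h=H$ in $D\times(0,1]$ with $h(0)=0$, then for $j\in\{0,\frac12,1,\dots\}$ and some $N=N(j)$,

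$$
\sup_s\|h\|_{C^{j+3/2}(D')}\le C\varepsilon^{-N}\Big(\sup|h|+\sup_s\|H\|_{C^j(D)}\Big). \tag{3.6}
$$

To see this, apply (3.2) to the Duhamel integral of a cutoff of $H$. The remainder solves the homogeneous equation near $\overline{D'}$ and extends by zero to $s<0$.

The function $\Phi$ equals $b$ times a smooth function of $(x,q,W,b)$, and $q,W,W_s$ are bounded in $C^r$. Finitely many applications of (3.6) therefore give $b=O(\varepsilon^\infty)$ in $C^{r+3/2}_{\rm loc}(\Omega)$.

By (3.4), $b_s=O(\varepsilon^\infty)$ in $C^{r-1/2}_{\rm loc}(\Omega)$, and $b_s(0)=0$ in $\Omega$. Moreover,

$$
(\partial_s-\varepsilon\Delta)b_s=\Phi_bb_s+\Phi_s ,
$$

and $\Phi_s$ contains the factor $b$. One more application of (3.6) gives $b_s=O(\varepsilon^\infty)$ in $C^{r+1}_{\rm loc}(\Omega)$. Hence $N_r(E)=O(\varepsilon^\infty)$, with constants controlled by $M_r$. ∎

**Lemma 3.2.** *Let $G$ be as above. There is a unique pair $(\hat w,g)$, smooth in $x$ and with $g$ independent of $s$, such that*

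$$
\hat w_s-\varepsilon\Delta\hat w=\varepsilon(G-g)\ \text{ on }\mathbb T\times[0,1],\qquad\hat w(0)=\hat w(1)=0 .
$$

*For every $r\ge1$ it satisfies*

$$
\sup_s|\hat w_s(s)|_{r+1/2}\le C_r\,\varepsilon^{1/4}N_r(G).
$$

*Proof.* Let $A=-\varepsilon\Delta$ and $P(s)=\int_0^se^{-(s-\sigma)A}G(\sigma)\,d\sigma$. Since $G(0)=0$,

$$
P'(s)=\int_0^se^{-(s-\sigma)A}G_s(\sigma)\,d\sigma .
$$

By (3.2),

$$
|P'(s)|_{r+1/2}\le C\varepsilon^{-3/4}N_r(G)\int_0^s(s-\sigma)^{-3/4}(1-\sigma)^{-1/8}\,d\sigma\le C\varepsilon^{-3/4}N_r(G).
$$

The same bound follows for $P$.

Any solution has the form $\hat w(s)=\varepsilon P(s)-\varepsilon\int_0^se^{-\sigma A}g\,d\sigma$. Put $m(\mu)=\mu/(e^\mu-1)$, with $m(0)=1$. For all $\mu\ge0$,

$$
(\mu+m(\mu))\int_0^1e^{-\sigma\mu}\,d\sigma=1 .
$$

Hence the condition $\hat w(1)=0$ is equivalent to

$$
g=AP(1)+m(A)P(1)=G(1)-P'(1)+m(A)P(1).
$$

The function $\xi\mapsto m(|\xi|^2)$ is a Schwartz function. So $m(A)$ is convolution with an $L^1$-normalized dilate of a fixed integrable kernel, and it is bounded on $C^{r+1/2}(\mathbb T)$ uniformly in $\varepsilon$.

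Thus $|g|_{r+1/2}\le C\varepsilon^{-3/4}N_r(G)$. The estimate follows from $\hat w_s=\varepsilon P'-\varepsilon e^{-sA}g$. ∎

### 3.3. Proof of Theorem 2

Define $\mathcal TY=\hat w_s$. Then $\int_0^1\mathcal TY\,ds=0$. By the two lemmas,

$$
\sup_s|\mathcal TY(s)|_{r+1/2}\le\varepsilon^{1/4}\mathsf C_r(M_r), \tag{3.7}
$$

where the functions $\mathsf C_r$ do not depend on $\varepsilon$.

Starting from $M_1=1/4$, define recursively $M_{r+1/2}=\mathsf C_r(M_r)$. Then $\mathcal T$ maps $\mathcal Y$ into itself as soon as $\varepsilon\le1$ and $\varepsilon^{1/4}M_{3/2}\le1/4$.

*The image is relatively compact in $C(\mathbb T\times[0,1])$.* It is bounded in every spatial $C^r$ norm. Also $\partial_s\mathcal TY=\varepsilon\Delta\mathcal TY+\varepsilon G_s=O(\tau^{-1/8})$, uniformly in $Y$. So the Arzelà–Ascoli theorem applies.

*The map $\mathcal T$ is continuous.* Let $Y_j\to Y$ uniformly in $\mathcal Y$. By interpolation, all spatial derivatives converge uniformly. The maximum principle gives $b_j\to b$ uniformly, and interpolation gives $\nabla b_j\to\nabla b$ uniformly on the support of $\nabla\chi$. Hence $G_j\to G$ boundedly and pointwise for $s<1$. By the formulas in Lemma 3.2, each spatial Fourier coefficient of $\hat w_j$ converges to that of $\hat w$. So $\mathcal TY$ is the only limit point of the relatively compact sequence $\mathcal TY_j$.

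Schauder's theorem now gives $Y\in\mathcal Y$ with $\mathcal TY=Y$. For this $Y$ we have $\hat w=\int_0^sY=w$. Evaluating the equation for $\hat w$ at $s=0$ gives $Y(\cdot,0)=-\varepsilon g$. Therefore (3.5) holds, and $v$ solves (3.1).

By uniqueness, $u(x,t)=1-v(x,t/\varepsilon)$ is the solution of (1.1) with $f=\lambda q$. Hence $T(\lambda q)=\varepsilon$ and $Q(\lambda q)=K$. Finally, $q$ is smooth, and by (3.7),

$$
|q-1|_k\le|\psi|_k+\varepsilon^{1/4}M_{k+1/2}<\eta_0
$$

for small $\varepsilon$. ∎

## 4. Behaviour near a touchdown point

Let $f$ be any profile with $T<\infty$, and fix $a\in Q(f)$. From now on,

$$
\tau=T-t,\qquad\xi=\frac{x-a}{\sqrt\tau},\qquad\mathcal G_\sigma(y)=(4\pi\sigma)^{-n/2}e^{-|y|^2/4\sigma}.
$$

Constants may depend on $f$. By Proposition 2.1, $\delta(a)>d$ and

$$
v\ge c\tau^{1-\beta},\qquad F\le C\tau^{-\beta},\qquad0\le V\le C/\tau. \tag{4.1}
$$

Let $\Gamma(y,t';x,t)$, $t<t'<T$, be the Dirichlet Green function of $L$. It is bounded below by the Dirichlet heat kernel. By (4.1),

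$$
\Gamma(y,t';x,t)\le C\,\mathcal G_{t'-t}(y-x)\qquad\text{if }T-t\le2(T-t'). \tag{4.2}
$$

**Lemma 4.1.** *We have*

$$
v(x,t)\le C(\tau+|x-a|^2)^{1-\beta}\qquad(0\le t<T), \tag{4.3}
$$

$$
z(x,t)\le C\tau^{-\beta}(1+|\xi|^2)\qquad(T/2<t<T). \tag{4.4}
$$

*For each $R>0$, and for $\tau$ small depending on $R$,*

$$
z(x,t)\ge c_R\,\tau^{-\beta}\qquad(|\xi|\le R). \tag{4.5}
$$

*Proof.* Put $r^2=\tau+|x-a|^2$. Since $v\le1$, it suffices to prove (4.3) for small $r$.

Let $H$ solve the heat equation in $\Omega\times(T-2r^2,T]$, with the same parabolic boundary values as $v$. By (4.1), $0\le H-v\le Cr^{2-2\beta}$. In particular $H(a,T)\le Cr^{2-2\beta}$. Monotonicity in time and the parabolic Harnack inequality give

$$
v(x,t)\le v(x,T-r^2)\le H(x,T-r^2)\le CH(a,T).
$$

This proves (4.3). Together with (2.3), it implies (4.5).

For $\sigma\in[\tau/2,\tau]$, (4.2) gives $z(x,t)\le C\int_\Omega\mathcal G_\tau(x-y)z(y,t-\sigma)\,dy$. Average over $\sigma$ and use $z=-v_t$ to get

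$$
z(x,t)\le\frac C\tau\int_\Omega\mathcal G_\tau(x-y)\,v(y,t-\tau)\,dy .
$$

Now (4.4) follows from (4.3). ∎

Next we construct a solution of the adjoint equation with a pole at the singular point $(a,T)$.

**Lemma 4.2.** *There is a classical solution $\varphi=\varphi_a\ge0$ of*

$$
-\varphi_t=\Delta\varphi+V\varphi\ \text{ in }\Omega\times[0,T),\qquad\varphi=0\ \text{ on }\partial\Omega,
$$

*such that, for all $m$ and $R$,*

$$
\varphi\le C_m\,\tau^{\beta-n/2}(1+|\xi|)^{-m}, \tag{4.6}
$$

$$
\varphi\ge c_R\,\tau^{\beta-n/2}\qquad\text{for }|\xi|\le R\text{ and }\tau\text{ small depending on }R. \tag{4.7}
$$

*In particular, $\int_\Omega\varphi(x,t)\,dx\le C\tau^\beta$.*

*Proof.* Let $t_j\uparrow T$, and put $\varphi_j(x,t)=\Gamma(a,t_j;x,t)/z(a,t_j)$. Since $Lz=0$,

$$
\int_\Omega\varphi_jz\,dx=1\qquad(0<t<t_j). \tag{4.8}
$$

We first bound the moments of $\varphi_j$. Let $m\ge2+\sup(\tau V)$ be an integer. Then

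$$
L\big(\tau^{\frac12-\beta}|\xi|^{2m}\big)=\tau^{-\frac12-\beta}\Big[\big(m+\beta-\tfrac12-\tau V\big)|\xi|^{2m}-2m(2m+n-2)|\xi|^{2m-2}\Big].
$$

The bracket is bounded below, and is nonnegative outside a ball $\{|\xi|\le R_m\}$. By (4.5), there are $A_m,\tau_m>0$ such that the right side is at least $-A_m\tau^{-1/2}z$ for $\tau\le\tau_m$.

Fix $\bar t$ with $\bar\tau=T-\bar t\le\tau_m$, and define

$$
\Psi=\tau^{\frac12-\beta}|\xi|^{2m}+2A_m(\sqrt{\bar\tau}-\sqrt\tau)\,z .
$$

On $[\bar t,T)$ we have $\Psi\ge0$ and $L\Psi\ge0$. Hence, for $t_j>\bar t$,

$$
\int_\Omega\Gamma(a,t_j;x,\bar t)\,\Psi(x,\bar t)\,dx\le\Psi(a,t_j)\le2A_m\sqrt{\bar\tau}\,z(a,t_j).
$$

This says that $\int\varphi_j|\xi|^{2m}dx\le2A_m\bar\tau^\beta$ at time $\bar t$. The region $|\xi|\le1$ is controlled by (4.5) and (4.8). After decreasing $\tau_m$, we therefore have

$$
\int_\Omega\varphi_j\,(1+|\xi|)^{2m}\,dx\le C_m\tau^\beta\qquad(T-\tau_m\le t<t_j). \tag{4.9}
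$$

By (4.9) and parabolic regularity, a subsequence of $\varphi_j$ converges, uniformly on compact subsets of $\overline\Omega\times[0,T)$, to a classical solution $\varphi$ of the adjoint problem. It satisfies (4.8), (4.9) and

$$
\varphi(x,t)=\int_\Omega\Gamma(y,t+\tfrac\tau2;x,t)\,\varphi(y,t+\tfrac\tau2)\,dy. \tag{4.10}
$$

For small $\tau$, (4.6) follows from (4.2), (4.9) and (4.10). For the remaining $\tau$ it follows from continuity.

By (4.4) and (4.9), there is $R_0$ such that $\int_{|\xi|>R_0}\varphi z\,dx\le1/2$ for small $\tau$. Then (4.8) and (4.4) give

$$
\int_{|\xi|\le R_0}\varphi\,dx\ge c\tau^\beta .
$$

Use this at time $t+\tau/2$ in (4.10), together with the interior Gaussian lower bound for the Dirichlet heat kernel. This gives (4.7). ∎

We will use the following duality identity. If $w$ vanishes on the parabolic boundary and belongs to $W^{2,1}_2(\Omega\times(0,t))$, then

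$$
\int_\Omega\varphi w\,(x,t)\,dx=\int_0^t\!\!\int_\Omega\varphi\,Lw. \tag{4.11}
$$

For small $r>0$, define the rescalings

$$
v_r(y,\sigma)=r^{2\beta-2}v(a+ry,T-r^2\sigma),\qquad\varphi_r(y,\sigma)=r^{n-2\beta}\varphi(a+ry,T-r^2\sigma).
$$

**Proposition 4.3.** *We have $f(a)>0$, and as $r\to0$,*

$$
v_r(y,\sigma)\to\big((p+1)f(a)\,\sigma\big)^{1/(p+1)}
$$

*locally uniformly in $\mathbb R^n\times(0,\infty)$. Along some sequence $r\to0$, we also have $\varphi_r\to c\,\sigma^\beta\mathcal G_\sigma(y)$ locally uniformly, with $c>0$.*

*Proof.* Apply (4.11) to $w=v^{-p}-1\ge0$. By (1.3), $Lw=V-p(p+1)v^{-p-2}|\nabla v|^2$. Therefore

$$
p(p+1)\int_0^T\!\!\int_\Omega\varphi\,v^{-p-2}|\nabla v|^2\le\int_0^T\!\!\int_\Omega\varphi V\le C\int_0^T\tau^{\beta-1}\,d\tau<\infty .
$$

The integral on the left is invariant under the rescaling. Its finiteness thus implies that $\iint\varphi_rv_r^{-p-2}|\nabla v_r|^2\to0$ on every compact subset of $\mathbb R^n\times(0,\infty)$.

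On such a set, $v_r$ and $\varphi_r$ are bounded above and away from zero, by (4.1), (4.3), (4.6) and (4.7). Hence $\nabla v_r\to0$ in $L^2_{\rm loc}$.

By parabolic regularity, the family $v_r$ is locally precompact. Every limit $v_0$ is independent of $y$, solves $v_0'=f(a)v_0^{-p}$, and satisfies $c\sigma^{1-\beta}\le v_0\le C\sigma^{1-\beta}$. This forces $f(a)>0$ and $v_0^{p+1}=(p+1)f(a)\sigma$.

Consequently the rescaled potential $r^2V$ tends to $\beta/\sigma$. If $\varphi_0$ is a subsequential limit of $\varphi_r$, then $\sigma^{-\beta}\varphi_0$ is a positive solution of the heat equation in $(y,\sigma)$. It is bounded by $C_m\sigma^{-n/2}(1+|y|/\sqrt\sigma)^{-m}$ for every $m$. So its mass is constant and concentrates at the origin as $\sigma\to0$. It is therefore a positive multiple of $\mathcal G_\sigma$. ∎

## 5. Generic single-point touchdown

Assume now that $\min f>0$. To each $a\in Q(f)$ associate the functional

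$$
\mu_a(g)=\int_0^T\!\!\int_\Omega\varphi_a(x,t)\,F(x,t)\,g(x)\,dx\,dt,\qquad g\in C(\overline\Omega).
$$

Since $\int_\Omega\varphi_aF\,dx\le C$, this is a finite positive measure. Also $\mu_a(1)>0$.

**Lemma 5.1.** *If $a,a'\in Q(f)$ are distinct, then $\mu_a$ is not a multiple of $\mu_{a'}$.*

*Proof.* Choose $\Theta\in C_c^\infty(B_1)$ with $\Theta(0)=1$. For $r<\delta(a)/2$ put

$$
g_r(x)=-\frac1{r^2f(x)}\,(\Delta\Theta)\Big(\frac{x-a}r\Big).
$$

Let $\varphi$ be either $\varphi_a$ or $\varphi_{a'}$, and let $\mu$ be the corresponding measure. Set $\kappa=\varphi v^{-p}$. In both cases we rescale around $a$:

$$
\kappa_r(y,\sigma)=r^n\kappa(a+ry,T-r^2\sigma).
$$

Then

$$
\mu(g_r)=-\int_0^{T/r^2}I_r(\sigma)\,d\sigma,\qquad I_r(\sigma)=\int_{B_1}\kappa_r(y,\sigma)\,\Delta\Theta(y)\,dy .
$$

We first find an integrable bound for $I_r$. Since $\int_\Omega\kappa\,dx\le C$, we have $|I_r|\le C$.

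On parabolic cylinders of size comparable to $\sqrt\tau$ around $(a,t)$, the function $v$ is comparable to $\tau^{1-\beta}$, and $\varphi\le C\tau^{\beta-n/2}$. Apply scaled interior $W^{2,1}_q$ estimates, with a large exponent, to the equations for $v$ and $\varphi$, using (4.1). They give

$$
[\nabla\kappa(\cdot,t)]_{C^{1/2}}\le C\tau^{-n/2-3/4}\quad\text{on }B\big(a,\min(\sqrt\tau,\delta(a)/2)\big).
$$

For $\tau$ bounded away from zero, this is ordinary interior regularity. Thus, for $\sigma\ge1$, the function $\kappa_r(\cdot,\sigma)$ differs from an affine function on $B_1$ by at most $C\sigma^{-n/2-3/4}$. Since $\Delta\Theta$ is orthogonal to affine functions,

$$
|I_r(\sigma)|\le C\min\big(1,\sigma^{-n/2-3/4}\big).
$$

This bound is integrable for every $n\ge1$, so dominated convergence applies.

If $\varphi=\varphi_{a'}$, then (4.6), centred at $a'$, shows that $\kappa$ decays near $a$ faster than any power of $\tau$. So $\kappa_r\to0$ locally uniformly, and $\mu_{a'}(g_r)\to0$.

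If $\varphi=\varphi_a$, then $\kappa_r=\varphi_rv_r^{-p}$. By Proposition 4.3, $\kappa_r\to c'\mathcal G_\sigma$ along a sequence, with $c'>0$. Along that sequence,

$$
\mu_a(g_r)\to-c'\int_0^\infty\frac d{d\sigma}(\mathcal G_\sigma*\Theta)(0)\,d\sigma=c'\,\Theta(0)>0 .
$$

This proves the lemma. ∎

We use the following theorem of Mazur [Mz]. *If a closed convex set in a separable Banach space has nonempty interior, then the boundary points with a unique supporting hyperplane are dense in its boundary.*

**Proof of Theorem 3.** By Corollary 2.2, the set $\mathcal P_k$ is open, and so are the sets

$$
\mathcal O_j=\{f\in\mathcal P_k:\ \operatorname{diam}Q(f)<1/j\}.
$$

It remains to show that $\bigcap_j\mathcal O_j$ is dense in $\mathcal P_k$.

First let $k<\infty$. Fix $f_0\in\mathcal P_k$, put $T_0=T(f_0)$, and define

$$
\mathcal C=\{h\in C^k(\overline\Omega):\ T(e^h)\ge T_0\}.
$$

**The set $\mathcal C$ is closed and convex, with nonempty interior.** The function $(h,u)\mapsto e^h(1-u)^{-p}$ is convex, being the exponential of a convex function. So a convex combination of two solutions is a supersolution for the corresponding combination of the functions $h$. Hence $\mathcal C$ is convex.

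By Corollary 2.2, $\mathcal C$ is closed and $T(e^h)=T_0$ on $\partial\mathcal C$. The interior is nonempty because $T(f)\ge1/((p+1)\max f)$.

**Each touchdown point gives a supporting hyperplane.** Suppose that $T(e^h)=T_0$ and $a\in Q(e^h)$. Let $h+g\in\mathcal C$, and let $u$ and $\bar u$ be the solutions with profiles $e^h$ and $e^{h+g}$. By convexity,

$$
e^{h+g}(1-\bar u)^{-p}\ge F+Fg+V(\bar u-u).
$$

That is, $L(\bar u-u)\ge Fg$ on $(0,T_0)$. Since $\bar u-u\le1$, identity (4.11) gives

$$
\int_0^t\!\!\int_\Omega\varphi_aFg\le\int_\Omega\varphi_a(x,t)\,dx\le C(T_0-t)^\beta .
$$

Letting $t\uparrow T_0$, we obtain $\mu_a(g)\le0$. Thus the nonzero functional $\mu_a$ supports $\mathcal C$ at $h$. In particular, $\log f_0\in\partial\mathcal C$.

**Conclusion.** By Mazur's theorem, there are points $h\in\partial\mathcal C$ arbitrarily close to $\log f_0$ at which the supporting hyperplane is unique. For such $h$, the functionals $\mu_a$, $a\in Q(e^h)$, are proportional on $C^k(\overline\Omega)$. By density they are proportional on $C(\overline\Omega)$. Lemma 5.1 then shows that $Q(e^h)$ is a single point. This proves the theorem for finite $k$.

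Now let $k=\infty$ and fix $j$. For any finite $l$, a given $f_0\in\mathcal P_\infty$ can be approximated in $C^l$ by profiles with a single touchdown point. By Corollary 2.2, smooth functions sufficiently close to these profiles belong to $\mathcal O_j$. So each $\mathcal O_j$ is open and dense in $\mathcal P_\infty$, and Baire's theorem completes the proof. ∎

**Remark.** Theorem 1 uses the monotonicity $u_t\ge0$, which is automatic for (1.1); we make no claim for arbitrary initial data. The construction in Theorem 2 uses non-analytic functions, and we do not determine which sets occur for real-analytic profiles.
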